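# Stability and rigidity of minimal Lagrangian orbits in toric Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacini proved that the minimal Lagrangian orbits of a group of isometries of a positive Kähler–Einstein manifold are isolated among the orbits of that group. We prove that in every toric Kähler–Einstein manifold the minimal torus orbit is isolated, up to isometry, among *all* minimal Lagrangians. It is Hamiltonian stable, has Morse index equal to its dimension, and its isometry class attracts the mean curvature flow of nearby Hamiltonian deformations. The rigidity and stability results extend to Kähler–Ricci solitons, and hence to every toric Fano manifold. They follow from a new sharp gradient estimate for the toric Monge–Ampère equation. For arbitrary groups, we show that there are only finitely many minimal Lagrangian orbits up to isometry, even when the group varies.

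## 1. Introduction

### 1.1 Previous results

Let $M$ be a compact Kähler–Einstein manifold of complex dimension $n$ with $\mathrm{Ric}=g$, and let $G$ be a compact connected group of isometries. Pacini [P, Theorem 6] assumed that the regular orbits have dimension $n$. He proved that a Lagrangian orbit is minimal exactly when the canonical moment map vanishes on it, and that such orbits are isolated among $G$-orbits. Bedulli and Gori [BG, §2] removed the dimension hypothesis and showed that there is at most one minimal Lagrangian $G$-orbit. For tori, uniqueness is due to Goldstein [G].

These theorems compare an orbit only with other orbits of the same group. The following is known about more general competitors.

* Oh [O1] showed that a minimal Lagrangian is Hamiltonian stable if and only if its first Laplace eigenvalue satisfies $\lambda_1\ge1$. He verified this for the Clifford torus in $\mathbb{CP}^n$.
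* Stability of torus orbits has been established for other explicit metrics, notably on products of projective spaces (Ono [On]) and on weighted projective spaces (Kajigaya–Kunikawa [KK]).
* Oliveira and Sena-Dias [OS] proved that a minimal torus orbit has Morse index at least $n$ when $\mathrm{Ric}>0$.
* Luo, Ma and Yin [LMY] proved that every embedded minimal Lagrangian torus in $\mathbb{CP}^2$ is congruent to the Clifford torus.
* Convergence of the flow near a minimal Lagrangian is known *assuming* Hamiltonian stability; see [Li], [KK] and [LT, §6.1]. Fujihara, Kajigaya and Wood [FKW] proved that exact embedded cohomogeneity-one flows converge, under regularity hypotheses, to some minimal Lagrangian.

Toric Kähler–Einstein metrics are in general not explicit. To my knowledge, neither Hamiltonian stability nor rigidity of the minimal orbit was known for them in general. We prove both.

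### 1.2 New results

Let $M$ be a toric Fano manifold with torus $T=\mathbb R^n/2\pi\mathbb Z^n$ and open complex orbit $M^\circ$. Let $\nu_1,\dots,\nu_d\in\mathbb Z^n$ be the primitive generators of the rays of its fan. Put
$$P=\{y:\ 1+\nu_a\cdot y\ge0\ \text{ for all }a\},\qquad w(m)=\max_a\nu_a\cdot m-\min_a\nu_a\cdot m .$$
For $m\in\mathbb Z^n\setminus\{0\}$, completeness of the fan shows that the maximum is at least $1$ and the minimum is at most $-1$. Thus $w(m)\ge2$.

Let $W$ be a smooth **concave** function on $P$. We consider $T$-invariant Kähler metrics $\omega\in2\pi c_1(M)$, with moment map $\mu:M\to P$, such that
$$\mathrm{Ric}(\omega)=\omega+i\partial\bar\partial(W\circ\mu).\tag{1.1}$$
The case $W=0$ gives Kähler–Einstein metrics. Linear $W$ gives Kähler–Ricci solitons, and every toric Fano manifold carries one [WZ]. As in [B, KK], set
$$\mathrm{Vol}_W(\Sigma)=\int_\Sigma e^{W\circ\mu/2},\qquad H_W=H-\tfrac12\big(\nabla (W\circ\mu)\big)^\perp .$$
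Call $\Sigma$ *$W$-minimal* if $H_W=0$. For $W=0$ these are the usual volume, mean curvature and minimality.

Let $L=\mu^{-1}(0)$. This flat torus is the $W$-minimal Lagrangian orbit. Write $\lambda(m)$ for the eigenvalue of $-\Delta_L$ on $e^{im\cdot\theta}$.

Let $K\supset T$ be the identity component of the group of holomorphic isometries preserving $W\circ\mu$. Let $\mathcal R\subset\mathbb Z^n$ be its set of roots, that is, the nonzero weights of $T$ on $\mathrm{Lie}(K)\otimes\mathbb C$. Fix $\alpha\in(0,1)$.

**Theorem A.** *For every metric satisfying (1.1), the following hold.*

1. **(Stability.)** *For every $m\in\mathbb Z^n\setminus\{0\}$,*
$$\lambda(m)\ \ge\ w(m)^2/4\ \ge\ 1,$$
*and $\lambda(m)=1$ if and only if $m\in\mathcal R$. Hence $L$ is Hamiltonian stable for $\mathrm{Vol}_W$, and every Hamiltonian Jacobi field is induced by a Killing field.*

2. **(Index.)** *If $W=0$, then $L$ has Morse index exactly $n$ and nullity $n|\mathcal R|$ as a minimal submanifold. If also $\mathcal R=\emptyset$, then $L$ is $C^{2,\alpha}$-isolated among all minimal submanifolds.*

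3. **(Rigidity.)** *Every $W$-minimal Lagrangian sufficiently $C^{1,\alpha}$-close to $L$ equals $kL$ for some $k\in K$.*

4. **(Flow and volume.)** *Let $\Sigma$ be a smooth Lagrangian that is Hamiltonian isotopic to $L$ and sufficiently $C^{1,\alpha}$-close to it. Its flow by $H_W$ exists for all time and converges exponentially in $C^{1,\alpha}$ to $kL$ for some $k\in K$. Moreover $\mathrm{Vol}_W(\Sigma)\ge\mathrm{Vol}_W(L)$, with equality only if $\Sigma$ is a $K$-translate of $L$.*

5. **(Global uniqueness in cohomogeneity one.)** *Let $\Sigma\subset M^\circ$ be a closed, connected, embedded $W$-minimal Lagrangian that is invariant under a codimension-one subtorus of $T$. Then $\Sigma=kL$ for some $k\in K$.*

The bound $\lambda_1\ge1$ is attained whenever $K$ is nonabelian, for example on $\mathbb{CP}^n$. For $\mathbb{CP}^2$ with $W=0$, parts 3 and 5 also follow from [LMY].

The main ingredient is the following estimate. It involves neither the dimension nor a lattice.

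**Theorem B.** *Let $\Omega\subset\mathbb R^n$ be bounded, open and convex, and let $W\in C^\infty(\Omega)$ be concave. Let $\varphi\in C^\infty(\mathbb R^n)$ satisfy $D^2\varphi>0$, $D\varphi(\mathbb R^n)=\Omega$, $\varphi\to\infty$ at infinity, and*
$$\log\det D^2\varphi+W(D\varphi)+\varphi=0.\tag{1.2}$$
*Let $v_1,v_2\in\mathbb R^n$ be such that the functions $f_i=1+v_i\cdot D\varphi$ are positive on $\mathbb R^n$. Then*
$$D^2\varphi\Big(\frac{v_1}{f_1}-\frac{v_2}{f_2},\ \frac{v_1}{f_1}-\frac{v_2}{f_2}\Big)\ \le\ \frac1{f_1}+\frac1{f_2}.\tag{1.3}$$
*If equality holds at one point, then $\log(f_1/f_2)$ is affine on $\mathbb R^n$, and its differential $m$ satisfies $m\cdot DW\equiv0$.*

Theorem A(1) has no general analogue for nonabelian groups (see §7). For arbitrary groups we have the following elementary strengthening of [P] and [BG].

**Proposition C.** *A compact Kähler–Einstein manifold with $\mathrm{Ric}>0$ contains, up to isometry, only finitely many minimal Lagrangians that are orbits of compact connected groups of isometries.*

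Applying the maximum principle to the twice-differentiated Monge–Ampère equation goes back to Pogorelov and Caffarelli. Klartag [K] used this method to bound $D^2\varphi$ for equation (1.2). What is new here is the quantity (1.3), the identity in Lemma 1, and the equality case. The passage from linear to nonlinear stability in §5 follows a standard scheme; compare [LT, §6.1].

## 2. Proof of Theorem B

### 2.1 Notation

Write $y=D\varphi$. In this section, inner products, norms, gradients and adjoints refer to the metric $\langle a,b\rangle=\varphi_{ij}a^ib^j$. The symbol $a\otimes b$ denotes the endomorphism $c\mapsto\langle b,c\rangle a$. Define
$$\mathcal LF=\varphi^{ij}F_{ij}+W_k(y)F_k,$$
where $F_k=\partial F/\partial x_k$ and $W_k=\partial W/\partial y_k$.

For a vector $v$, define the self-adjoint endomorphism $S_v$ by $\langle S_va,b\rangle=D^3\varphi(v,a,b)$. Put
$$B(v,v')=-D^2W(D^2\varphi\, v,\,D^2\varphi\, v').$$
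The form $B$ is positive semidefinite because $W$ is concave. Differentiating (1.2) once and twice along constant vectors gives
$$\mathcal L\varphi_v=-\varphi_v,\qquad \mathcal L\varphi_{vv'}=\operatorname{tr}(S_vS_{v'})-\langle v,v'\rangle+B(v,v').\tag{2.1}$$

We have $\nabla f_i=v_i$ and $\mathcal Lf_i=1-f_i$. Put $r_i=1/f_i$ and $a_i=r_iv_i=\nabla\log f_i$. Then
$$\nabla r_i=-r_ia_i,\qquad \mathcal Lr_i=r_i(1-r_i+2|a_i|^2).\tag{2.2}$$
Set
$$\xi=a_1-a_2,\quad \sigma=a_1+a_2,\quad R=r_1+r_2,\quad\delta=r_1-r_2,$$
$$E=|\xi|^2,\qquad p=\langle\xi,\sigma\rangle,\qquad\kappa=E/R.$$
Inequality (1.3) says that $\kappa\le1$. We will use
$$|a_1|^2-|a_2|^2=p,\qquad |a_1|^2+|a_2|^2=\tfrac12(|\sigma|^2+E),\qquad|\delta|\le R.$$
Finally, set
$$N=a_1\otimes a_1-a_2\otimes a_2=\tfrac12(\xi\otimes\sigma+\sigma\otimes\xi),\qquad U=S_\xi-2N .$$
Where $E>0$, a prime on a vector denotes its orthogonal projection to $\xi^\perp$, and $U''$ denotes the $\xi^\perp\times\xi^\perp$ block of $U$.

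### 2.2 The identity

**Lemma 1.** *Let $p_0=(\kappa+2)\delta/3$. Where $E>0$,*
$$\begin{aligned}\mathcal L\log\kappa+\langle\sigma',\nabla\log\kappa\rangle={}&|\nabla'\log\kappa|^2+(\kappa-1)\Big(\frac R2+\frac{(\kappa+2)\delta^2}{6E}\Big)\\&+\frac1E\Big(\frac34(p-p_0)^2+|U''|^2+B(\xi,\xi)\Big).\end{aligned}\tag{2.3}$$

*Proof.* By (2.2), the ordinary derivative of $\xi=r_1v_1-r_2v_2$ in a direction $b$ is $-Nb$. Applying $\mathcal L$ to the components of $\xi$ gives
$$\mathcal L\xi=\xi-\tfrac12(R\xi+\delta\sigma)+\tfrac12(|\sigma|^2+E)\xi+p\sigma .$$
Differentiate $E=\varphi_{ij}\xi^i\xi^j$ and use (2.1). This gives $\nabla E=U\xi$ and
$$\mathcal LE=|S_\xi|^2-E+B(\xi,\xi)+2\langle\mathcal L\xi,\xi\rangle-4\operatorname{tr}(S_\xi N)+2|N|^2 .$$
We have
$$|S_\xi|^2-4\operatorname{tr}(S_\xi N)+2|N|^2=|U|^2-2|N|^2,\qquad 2|N|^2=E|\sigma|^2+p^2 .$$
Therefore
$$\mathcal LE=|U|^2+B(\xi,\xi)+E+E^2-RE+p^2-\delta p .$$
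Decomposing the self-adjoint map $U$ along $\mathbb R\xi\oplus\xi^\perp$ shows that
$$|U|^2/E-|\nabla\log E|^2=|\nabla'\log E|^2+|U''|^2/E .$$
Hence
$$\mathcal L\log E=|\nabla'\log E|^2+1+E-R+\frac{|U''|^2+B(\xi,\xi)+p^2-\delta p}{E}.\tag{2.4}$$

Next, (2.2) gives
$$\nabla R=-\tfrac12(R\sigma+\delta\xi),\qquad \mathcal LR=R-\tfrac12(R^2+\delta^2)+\tfrac12R(|\sigma|^2+E)+\delta p .$$
Hence
$$\mathcal L\log R=1+\frac{E-R}2+\frac{|\sigma|^2}4+\frac{\delta p-\delta^2}{2R}-\frac{\delta^2E}{4R^2}.\tag{2.5}$$

Subtract (2.5) from (2.4), using $\nabla'\log E=\nabla'\log\kappa-\sigma'/2$ and $|\sigma|^2=|\sigma'|^2+p^2/E$. The terms $|\sigma'|^2/4$ cancel, and we obtain
$$\mathcal L\log\kappa+\langle\sigma',\nabla\log\kappa\rangle=|\nabla'\log\kappa|^2+\frac{E-R}2+\frac{|U''|^2+B(\xi,\xi)+Q}E,$$
where
$$Q=\frac34p^2-\frac{\kappa+2}2\,\delta p+\frac{\kappa(\kappa+2)}4\,\delta^2=\frac34(p-p_0)^2+\frac{(\kappa-1)(\kappa+2)}6\,\delta^2 .$$
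Since $E-R=(\kappa-1)R$, this is (2.3). ∎

### 2.3 The inequality

Since $\Omega$ is bounded, $R\ge R_0$ for some constant $R_0>0$. Since $\varphi$ attains its minimum, $0\in\Omega$. By concavity of $W$, there is a constant $C>0$ with
$$\mathcal L\varphi+2=n+2+y\cdot DW(y)\le n+2+y\cdot DW(0)\le C.$$
Also $\langle a_i,\nabla\varphi\rangle=a_i\cdot y=1-r_i$. Thus $\langle\xi,\nabla\varphi\rangle=-\delta$, and
$$|\nabla\varphi|^2-|\nabla'\varphi|^2=\frac{\delta^2}E,\qquad\langle\sigma',\nabla\varphi\rangle=2-R+\frac{p\delta}E.\tag{2.6}$$

Suppose that $\kappa(x_*)>1$ at some point $x_*$. For large $A$, put $\eta=A-\varphi$. The function $\kappa\eta$ attains a positive maximum $Z_A$ on the compact set $\{\varphi\le A\}$, at an interior point $x_A$. We have
$$Z_A\ge\kappa(x_*)(A-\varphi(x_*)),\qquad \kappa(x_A)\ge \frac{Z_A}{A-\min\varphi}.$$
Consequently
$$Z_A\to\infty,\qquad\liminf_{A\to\infty}\kappa(x_A)\ge\kappa(x_*)>1.\tag{2.7}$$

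At $x_A$,
$$\nabla\log\kappa=\frac{\nabla\varphi}\eta,\qquad\mathcal L\log\kappa\le\frac{\mathcal L\varphi}\eta+\frac{|\nabla\varphi|^2}{\eta^2}.$$
Insert these relations and (2.6) into (2.3), and discard nonnegative terms on its right side. For large $A$ we get
$$\frac{(\kappa-1)R}2+\frac{3(p-p_0)^2}{4E}\le\frac{C-R}\eta+\frac{p\delta}{E\eta}+\frac{\delta^2}{E\eta^2}.$$
By Young's inequality, and because $\kappa\ge1$,
$$\frac{(p-p_0)\delta}\eta\le\frac34(p-p_0)^2+\frac{\delta^2}{3\eta^2},\qquad\frac{p_0\delta}E=\frac{\kappa+2}{3\kappa}\cdot\frac{\delta^2}R\le R .$$
It follows that
$$\frac{(\kappa-1)R}2\le \frac C\eta+\frac{4R}{3\kappa\eta^2}.$$
Dividing by $\kappa R/2$ gives
$$1-\frac1{\kappa(x_A)}\le\frac{2C}{R_0Z_A}+\frac8{3Z_A^2}.$$
This contradicts (2.7). Hence $\kappa\le1$ everywhere.

### 2.4 The equality case

Near a point where $\kappa=1$, identity (2.3) shows that $u=\log\kappa\le0$ satisfies
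$$\mathcal Lu+\langle\sigma',\nabla u\rangle-cu\ge0$$
for a continuous function $c>0$. By the strong maximum principle, the set $\{\kappa=1\}$ is open. It is also closed, so $\kappa\equiv1$. Now (2.3) forces $p=\delta$ and $U''=0$.

Let $\ell=\log(f_1/f_2)$. Its ordinary Hessian $D^2\ell$ corresponds under the metric to the endomorphism $S_\xi-N=U+N$. The $\xi^\perp\times\xi^\perp$ blocks of $U$ and $N$ both vanish. Since $E\equiv R$, we also have
$$(U+N)\xi=\nabla R+N\xi=-\tfrac12(E\sigma+\delta\xi)+\tfrac12(E\sigma+p\xi)=0.$$
So $D^2\ell=0$, and $m=D\ell$ is constant. Finally, $\mathcal L\log f_i=r_i-1-|a_i|^2$, and therefore
$$m\cdot DW=\mathcal L\ell=\delta-p=0 .$$
This proves Theorem B. ∎

## 3. Lagrangians in toric coordinates

We use the standard description of toric metrics; see [WZ]. On $M^\circ$ take logarithmic holomorphic coordinates $z=x/2+i\theta$. Then
$$\omega=i\partial\bar\partial\varphi(x)=\sum_j dy_j\wedge d\theta_j,\qquad g=\tfrac12\varphi_{jk}\,dx_jdx_k+2\varphi_{jk}\,d\theta_jd\theta_k,$$
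where $y=\mu=D\varphi$ maps $\mathbb R^n$ diffeomorphically onto $\operatorname{int}P$. After adding a constant to $\varphi$, equation (1.1) becomes (1.2). Theorem B therefore applies, with any $v_1,v_2\in\operatorname{conv}(\nu_1,\dots,\nu_d)$.

Translate $x$ so that $D\varphi(0)=0$. Let $\mathsf G(y)=(D^2\varphi)^{-1}$, regarded as a function of $y$. Then
$$\Delta_L=\tfrac12\mathsf G^{jk}(0)\,\partial_{\theta_j}\partial_{\theta_k},\qquad\lambda(m)=\tfrac12\mathsf G(0)(m,m).\tag{3.1}$$

We use the following standard formula [B]. If $\Upsilon$ is a nowhere vanishing holomorphic $n$-form on a Kähler manifold, and $\Theta$ is the phase of its restriction to a Lagrangian $\Sigma$, then
$$H-(\nabla\log|\Upsilon|)^\perp=J\nabla\Theta .$$

Take $\Upsilon=dz_1\wedge\dots\wedge dz_n$. By (1.2), $\log|\Upsilon|=\frac12(\varphi+W\circ\mu)+\text{const}$. The $g$-gradient of $\varphi/2$ is $y\cdot\partial_y$. So every Lagrangian $\Sigma\subset M^\circ$ satisfies
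$$\iota_{H_W}\omega|_\Sigma=y\cdot d\theta-d\Theta.\tag{3.2}$$

A Lagrangian $C^1$-close to $L$ is a graph $y=a+Dh(\theta)$, with $a\in\mathbb R^n$ and $h$ a function on $T$. Along this graph, $dz=i\,(I-\frac i2\mathsf G\,D^2h)\,d\theta$. Hence (3.2) becomes
$$\iota_{H_W}\omega|_\Sigma=a\cdot d\theta+dF_a(h),\qquad F_a(h)=\operatorname{Im}\log\det\big(I+\tfrac i2\mathsf G(a+Dh)D^2h\big)+h.\tag{3.3}$$
We draw three consequences.

* If $\Sigma$ is $W$-minimal, then $a=0$ and $F_0(h)$ is constant.
* If $\Sigma$ is Hamiltonian isotopic to $L$, then $a=0$. Indeed, the cohomology class of $\iota_{H_W}\omega|_\Sigma$ is invariant under Hamiltonian isotopy ([O2], [KK, §2.4]).
* If $\partial_th=F_0(h)$, then the graphs of $Dh$ move with normal velocity $H_W$.

The linearisation of $F_0$ at $0$ is $\Delta_L+1$. By the first variation formula and (3.3), the second variation of $\mathrm{Vol}_W$ along the graphs of $t\,De$ is
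$$e^{W(0)/2}\int_L\big((\Delta_Le)^2-|de|^2\big).\tag{3.4}$$

## 4. The spectrum: proof of Theorem A(1) and A(2)

**The lower bound.** Let $m\in\mathbb Z^n\setminus\{0\}$. Choose $v_1$ and $v_2$ among the $\nu_a$ so as to maximise and minimise $\nu_a\cdot m$, respectively. Put $v=v_1-v_2$.

At $x=0$ we have $f_1=f_2=1$, so Theorem B gives $D^2\varphi(0)(v,v)\le2$. By Cauchy–Schwarz and (3.1),
$$4\le w(m)^2=(v\cdot m)^2\le D^2\varphi(0)(v,v)\;\mathsf G(0)(m,m)\le4\lambda(m).\tag{4.1}$$
In particular, (3.4) is nonnegative.

**If $\lambda(m)=1$, then $m$ is a root.** In this case equality holds throughout (4.1). So $v_1\cdot m=1$, $v_2\cdot m=-1$ and $m=D^2\varphi(0)v$, and (1.3) is an equality at $x=0$.

The differential of $\log(f_1/f_2)$ at $0$ is $D^2\varphi(0)v=m$. The equality case of Theorem B therefore gives
$$f_1/f_2=e^{m\cdot x},\qquad m\cdot DW=0 .$$
Let $\chi=e^{m\cdot z}$, a holomorphic function on $M^\circ$. Define
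$$\Psi=\sqrt{f_1f_2}\;e^{im\cdot\theta},\qquad\text{so that}\qquad\Psi=\chi f_2,\quad\bar\Psi=\chi^{-1}f_1.\tag{4.2}$$

For a complex function $F$, define $X_F$ by $\iota_{X_F}\omega=dF$. The $(1,0)$-part of $X_F$ is determined by $\bar\partial F$. Hence
$$X_\Psi^{1,0}=\chi\,X_{f_2}^{1,0},\qquad X_{\bar\Psi}^{1,0}=\chi^{-1}X_{f_1}^{1,0}.$$
Both fields are holomorphic on $M^\circ$, because $X_{f_1}$ and $X_{f_2}$ come from the torus action.

Each $f_i=1+v_i\cdot\mu$ is smooth and nonnegative on the compact manifold $M$, so $|df_i|^2\le Cf_i$ for some constant $C$. Since $|\chi|^2=f_1/f_2$, both fields are bounded. By Riemann's extension theorem they extend holomorphically to $M$.

Thus $X_{\operatorname{Re}\Psi}$ and $X_{\operatorname{Im}\Psi}$ extend to real holomorphic vector fields that preserve $\omega$. They are therefore Killing fields. They preserve $W\circ\mu$, because
$$X_\Psi(W\circ\mu)=i(m\cdot DW)\Psi=0 .$$
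So they lie in $\mathrm{Lie}(K)$. Their complex span has $T$-weights $\pm m$, and hence $m\in\mathcal R$.

Let $\mathcal N$ be the real kernel of $\Delta_L+1$. Since $\Psi|_L=e^{im\cdot\theta}$, this construction gives a linear map
$$\mathcal N\to\mathrm{Lie}(K),\quad e\mapsto Y_e,\qquad\text{with}\quad\iota_{Y_e}\omega|_L=de.\tag{4.3}$$
So every null direction of (3.4) is induced by a Killing field.

**If $m$ is a root, then $\lambda(m)=1$.** Take a nonzero $Y\in\mathrm{Lie}(K)$ in the real weight space of $\pm m$. The closed form $\iota_Y\omega|_L$ has only the Fourier modes $\pm m$. It therefore equals $de$, with $e$ a linear combination of $\cos(m\cdot\theta)$ and $\sin(m\cdot\theta)$.

Suppose $e=0$. Then $Y$ is tangent to $L$ and restricts to a Killing field of this flat torus. Such a field is $T$-invariant, so $Y|_L=0$ because $m\neq0$. A holomorphic field that vanishes on $L$ vanishes identically, a contradiction. Hence $e\ne0$.

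The Lagrangians $\exp(tY)L$ are $W$-minimal. Differentiating (3.3) at $t=0$ gives $d(\Delta_Le+e)=0$, so $\lambda(m)=1$. This proves part 1.

**The index.** Let $W=0$. By Oh's formula [O1], the second variation of volume in an arbitrary normal direction $V$ is
$$\int_L\big(|d\zeta|^2+|d^*\zeta|^2-|\zeta|^2\big),\qquad\zeta=\iota_V\omega|_L.$$
The forms $e^{im\cdot\theta}d\theta_j$ diagonalise the Hodge Laplacian of $L$, with eigenvalues $\lambda(m)$. By part 1, the negative directions correspond exactly to $m=0$, and the null directions to $m\in\mathcal R$. So the index is $n$ and the nullity is $n|\mathcal R|$.

If $\mathcal R=\emptyset$, the Jacobi operator is invertible, and isolation follows from the inverse function theorem. This proves part 2. ∎

## 5. Rigidity and the flow: proof of Theorem A(3) and A(4)

By §3, the Lagrangians in parts 3 and 4 are graphs of $Dh$, with $h$ small in $\mathcal X=C^{2,\alpha}(T)/\mathbb R$. The equation $\partial_th=F_0(h)$ descends to $\mathcal X$, since $F_0(h+c)=F_0(h)+c$ for constants $c$.

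**The time-$\tau$ map.** Split $\mathcal X=\mathcal N\oplus\mathcal X'$, where $\mathcal X'$ consists of the classes whose Fourier coefficients vanish on $\mathcal R$. By part 1 and discreteness of the spectrum, the eigenvalues of $\Delta_L+1$ on $\mathcal X'$ are bounded above by a negative constant. Using Fourier series, we may fix $\tau>0$ such that
$$\mathcal A=e^{\tau(\Delta_L+1)}\big|_{\mathcal X'}$$
has norm at most $1/4$.

The map $h\mapsto(\partial_th-F_0(h),\,h|_{t=0})$ is smooth near $0$ as a map
$$C^{2+\alpha,1+\alpha/2}(T\times[0,\tau])\to C^{\alpha,\alpha/2}(T\times[0,\tau])\times C^{2,\alpha}(T).$$
By Schauder theory, its derivative at $0$ is an isomorphism. So small initial data have a unique small solution on $[0,\tau]$, and this solution depends smoothly on the data. Smooth data give smooth solutions, by parabolic regularity. The time-$\tau$ map $\Phi$ is thus smooth near $0\in\mathcal X$, and $D\Phi(0)=\mathrm{Id}\oplus\mathcal A$.

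**Fixed points.** For small $e\in\mathcal N$, the Lagrangian $\exp(Y_e)L$ is $W$-minimal. It is therefore the graph of $D\gamma(e)$ for some $\gamma(e)\in\mathcal X$, and $\gamma(e)$ is stationary under the flow. The map $\gamma$ is smooth, $\gamma(0)=0$, and $D\gamma(0)e=e$ by (4.3).

Hence $(e,u)\mapsto\gamma(e)+u$, for $(e,u)\in\mathcal N\times\mathcal X'$, is a chart near $0$. In this chart,
$$\Phi(e,0)=(e,0),\qquad D\Phi(0,0)=\mathrm{Id}\oplus\mathcal A .$$

**Convergence.** By the mean value inequality in the variable $u$, on a small ball the point $(\tilde e,\tilde u)=\Phi(e,u)$ satisfies
$$\|\tilde u\|\le\tfrac12\|u\|,\qquad\|\tilde e-e\|\le\tfrac14\|u\| .$$
The iterates of a sufficiently small point therefore stay in the ball and converge geometrically to some $(e_\infty,0)$. Solutions on $[0,\tau]$ depend on their data in a Lipschitz way. So $h(t)$ exists for all $t\geq0$ and converges exponentially in $\mathcal X$ to $\gamma(e_\infty)$. The limiting Lagrangian is $\exp(Y_{e_\infty})L$.

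If $\Sigma$ is $W$-minimal, its flow is stationary, so $\Sigma$ equals this limit. This proves part 3.

In general,
$$\frac d{dt}\mathrm{Vol}_W(\Sigma_t)=-\int_{\Sigma_t}|H_W|^2e^{W\circ\mu/2},$$
and $\mathrm{Vol}_W(\Sigma_t)\to\mathrm{Vol}_W(L)$. Hence $\mathrm{Vol}_W(\Sigma)\ge\mathrm{Vol}_W(L)$. Equality forces $H_W=0$ on $\Sigma$, and then part 3 applies. This proves part 4. ∎

## 6. Global uniqueness: proof of Theorem A(5)

This part uses (1.3) away from $L$. Write the subtorus as $T'=\{e^{im\cdot\theta}=1\}$ with $m$ primitive. Put
$$I=\{s\in\mathbb R:\ sm\in\operatorname{int}P\},\qquad b(s)=\tfrac12\mathsf G(sm)(m,m),\qquad\Lambda(s)=\int_0^st\,b(t)\,dt .$$

**Comparison with the round sphere.** Choose $v_1,v_2\in\operatorname{conv}(\nu_1,\dots,\nu_d)$ with $v_1\cdot m=1$ and $v_2\cdot m=-1$. At $y=sm$ we have $f_1=1+s$ and $f_2=1-s$, so $I\subset(-1,1)$.

In the notation of §2, $m\cdot\xi=R=2/(1-s^2)$. Cauchy–Schwarz and Theorem B give $R^2\le2b(s)E\le2b(s)R$. Hence
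$$b(s)\ge\frac1{1-s^2},\qquad e^{2\Lambda(s)}\ge\frac1{1-s^2}.\tag{6.1}$$

**Reduction to a curve.** The phase $\Theta$ of $\Sigma$ is $T'$-invariant. Evaluating (3.2) on $\mathrm{Lie}(T')$ shows that $y\in\mathbb Rm$ on $\Sigma$. So $\Sigma$ is the preimage of a closed embedded curve in the cylinder $I\times\mathbb R/2\pi\mathbb Z$, with coordinates $(s,\vartheta)$ given by $y=sm$ and $\vartheta=m\cdot\theta$.

Evaluate $\Upsilon$ on a basis of $\mathrm{Lie}(T')$ together with a lift of the velocity of this curve. The result is a constant multiple of
$$m\cdot\dot z=b(s)\dot s+i\dot\vartheta .$$
Parametrise the curve so that $\dot\vartheta=\cos\beta$ and $b(s)\dot s=-\sin\beta$. Then $\Theta=\beta+\text{const}$, and (3.2) reads $\dot\beta=s\cos\beta$. It follows that
$$c=e^{-\Lambda(s)}\cos\beta$$
is constant along the curve.

If $c=0$, then $s$ is strictly monotone, which is impossible on a closed curve. After reversing orientation if necessary, we have $c>0$ and so $\dot\vartheta>0$. An embedded closed curve winds at most once around the cylinder. The curve is therefore a graph $s=s(\vartheta)$. Also $\beta\in(-\pi/2,\pi/2)$ is a $2\pi$-periodic function of $\vartheta$, with $d\beta/d\vartheta=s$.

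**The period.** If $s\equiv0$, then $\Sigma=L$. Otherwise $\beta$ is nonconstant, and $c=\cos\beta_0$ for some $\beta_0\in(0,\pi/2)$. At the extrema of $\beta$ we have $s=0$, so the extreme values are $\pm\beta_0$. By (6.1),
$$(1-s^2)\cos^2\beta\ge\cos^2\beta_0.\tag{6.2}$$

Put $q=\sin\beta/\sin\beta_0$. Then (6.2) says that $(dq/d\vartheta)^2\le1-q^2$. So $\arcsin q$ is $1$-Lipschitz on a circle of length $2\pi$, and it takes both values $\pm\pi/2$. This forces $q=\sin(\vartheta-\vartheta_0)$ for some $\vartheta_0$.

Hence (6.2) is an equality everywhere, and
$$\frac s{\sqrt{1-s^2}}=\tan\beta_0\,\cos(\vartheta-\vartheta_0).\tag{6.3}$$
Equality in (6.2) also gives $e^{2\Lambda(s)}=1/(1-s^2)$ for $|s|\le\sin\beta_0$. Therefore $\lambda(m)=b(0)=1$.

**Identification of $\Sigma$.** Since $\lambda(m)=1$, the function $\Psi$ of (4.2) is available. It is $T'$-invariant, and it equals $\sqrt{1-s^2}\,e^{i\vartheta}$ on $\{y\in\mathbb Rm\}$.

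The Killing fields $X_{\operatorname{Re}\Psi}$ and $X_{\operatorname{Im}\Psi}$ therefore descend to the cylinder. There they are the Hamiltonian fields of $\sqrt{1-s^2}\cos\vartheta$ and $\sqrt{1-s^2}\sin\vartheta$ for the reduced form $ds\wedge d\vartheta$. If we view $s$ and $\vartheta$ as height and longitude on the unit sphere, these fields generate the rotations about horizontal axes.

The curve (6.3) is a great circle. A rotation about a horizontal axis carries the equator to it, through circles that stay in the band $|s|\le\sin\beta_0$. This band lies in our cylinder. The corresponding element of $K$ carries $L$ to $\Sigma$. ∎

## 7. Nonabelian groups

**Proof of Proposition C.** Let $K=\mathrm{Isom}(M)^0$. This compact group acts holomorphically and has an equivariant moment map $\mu$; see [P, §§4–5]. Let $\Sigma$ be a minimal Lagrangian orbit of a compact connected subgroup $G\subset K$.

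Write $G=S\cdot Z$, with $S$ connected semisimple and $Z$ a central torus. Choose a maximal torus $\hat Z\supset Z$ of the centraliser of $S$ in $K$. Then $\hat Z$ commutes with $G$.

For $X\in\mathrm{Lie}(\hat Z)$, the function $\mu_X$ is therefore $G$-invariant, and so it is constant on $\Sigma$. Since $\Sigma$ is Lagrangian, $X$ is tangent to $\Sigma$. Hence $\Sigma$ is also an orbit of $S\cdot\hat Z$.

The Lie algebra of $K$ has finitely many conjugacy classes of semisimple subalgebras [R]. Maximal tori of the centraliser of $S$ are conjugate within that centraliser. So the groups $S\cdot\hat Z$ fall into finitely many conjugacy classes. Each such group has at most one minimal Lagrangian orbit, by [BG, §2]. ∎

**Why Theorem A is stated for tori.** The following example is known; see [MO]. The quadric $Q_n$ of oriented planes in $\mathbb R^{n+2}$ has $\mathrm{Ric}=ng$ for its standard metric. It contains the totally geodesic Lagrangian orbit $(S^1\times S^{n-1})/\pm1$, whose factors are unit spheres.

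The function $\cos2\vartheta$ on the circle factor has eigenvalue $4$. So this orbit is Hamiltonian unstable for $n\ge5$. For $n=4$ it is an orbit of the four-dimensional group $SO(2)\times SU(2)$, so Pacini's hypotheses hold. In that case $\cos2\vartheta$ gives a Hamiltonian Jacobi field that is not induced by a Killing field.

I do not know whether the nonlinear rigidity in Theorem A(3) holds for every embedded homogeneous minimal Lagrangian.
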